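\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\renewcommand{\vec}[1]{{\mathbf #1}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Full photocount statistics of focused light in mesoscopic optics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the photocount statistics of coherent light focused on a thick random medium, to leading order in the inverse conductance $1/g$ and for any ratio of the mean number $\overline{n}$ of counts to $g$. For a uniformly illuminated disk and short sampling times, the whole distribution is found in closed form. The same solution gives the density of transmission eigenvalues, which is not bimodal and ends at the ratio of the spot diameter to the sample thickness. For smooth beams and Brownian scatterers we obtain the third moment at any sampling time with no adjustable parameter, and show that the normalized cumulant of every order $j$ decays as $\overline{n}^{\,-(j-1)/2}$ at long sampling times.
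\end{abstract}

\maketitle

Following Dorokhov's prediction that an opaque disordered sample transmits waves through a few almost transparent channels \cite{dorokhov84}, fluctuations of transmission have become a sensitive probe of interference in random media. The open channels correlate distant speckle spots \cite{stephen87} and enhance the fluctuations of the total transmission $T$. The variance \cite{deBoer92} and the skewness \cite{deBoer94} of $T$ have been measured for light, and its entire distribution is known for a beam whose width $w$ greatly exceeds the thickness $L$ of the sample \cite{nieuwenhuizen95}. Balog \textit{et al.} \cite{balog06} discovered that these fluctuations also distort the Poisson distribution of photocounts behind a colloidal suspension. They described the effect by three moments, using the ratio $\alpha$ of the third moment of $T$ to the square of the second as a fit parameter, and found that the second and third normalized moments decay as $\overline{n}^{\,-1/2}$ and $\overline{n}^{\,-1}$. The theory of the variance was later extended to nonclassical light \cite{skipetrov07}.

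To make the effect large, one has to focus the beam to $w \ll L$, where the theory of Ref.\ \cite{nieuwenhuizen95} does not apply. Light can then escape through the dark part of the front face, and Nazarov's proof that the bimodal density of transmission eigenvalues is independent of geometry \cite{nazarov94} does not apply either. The variance is known in this regime \cite{pnini89,deBoer92,balog06}. Higher moments have been treated, for immobile scatterers, in two ways. One postulates that the slab is equivalent to a filtered waveguide \cite{popoff14,hsu17}. The other, due to Gaspard and Goetschy, is microscopic and leads to a nonlinear matrix diffusion equation that they solve numerically when light can leak out \cite{gaspard24,gaspard26}. In the present Letter we obtain the exact generating function of this equation for a disk illuminating a three-dimensional slab. We also extend the equation to moving scatterers, calculate $\alpha$, and generalize the two scaling laws of Ref.\ \cite{balog06} to all orders.

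We consider a nonabsorbing slab $0<z<L$ with transport mean free path $l^*$, illuminated by a beam with wave number $k$ and intensity profile $I(\vec{r}_\perp)$. We assume $k^{-1}\ll l^*\ll w\ll L$ and denote by $\sigma$ the dimensionless conductivity ($k^2l^*/3\pi$ per polarization). The scatterers have a diffusion coefficient $D_B$, which sets the time scale $t_0=l^{*2}/k^2D_Bw^2$. From now on $T$ is averaged over the sampling time $\tau\ll1/k^2D_B$, and $M_T^{(j)}$ is the $j$th cumulant of $T/\overline{T}$. As in Ref.\ \cite{balog06}, the effective conductance $g$ is defined by $M_T^{(2)}=2/3g$ at $\tau=0$, and $\alpha=M_T^{(3)}/[M_T^{(2)}]^2$. Mandel's formula \cite{mandel95} gives the characteristic function of the photocounts as
\begin{equation}
\ln\chi_n(q)=\Phi\!\left[\frac{\overline{n}(e^{iq}-1)}{\overline{T}}\right],\quad
\Phi(x)=\ln\langle e^{xT}\rangle .
\label{mandel}
\end{equation}
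We work in the diffusion approximation and keep only the loopless diagrams, as do Refs.\ \cite{nieuwenhuizen95,nazarov94,gaspard26}. Each cumulant is thus obtained to leading order in $1/g$, $l^*/w$ and $w/L$. The word `exact' refers to this standard framework.

Our main result is that, for a uniformly illuminated disk of diameter $w$ and $\tau\ll t_0$,
\begin{equation}
\ln\chi_n(q)=\frac{4g}{\pi^2}\,F_0\!\left[\frac{\pi\overline{n}}{2g}\left(e^{iq}-1\right)\right],
\label{main}
\end{equation}
where $g=\pi^2\sigma w/8$ and, with $\psi=\arccos(-X)$,
\begin{align}
F_0(X)&=\int_0^1 ds\left[\arccos^2(-Xs)-\frac{\pi^2}{4}\right]\nonumber\\
&=\psi^2-\frac{\pi^2}{4}-2+\frac{2\psi\sin\psi-\pi}{X}.
\label{f0}
\end{align}
The transmission eigenvalues $\mathcal{T}$ of the channels entering through the disk have the density
\begin{equation}
\nu(\mathcal{T})=\frac{\sigma w}{\mathcal{T}}\sqrt{1-\left(\frac{\mathcal{T}L}{w}\right)^2},
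\quad 0<\mathcal{T}<\frac{w}{L},
\label{density}
\end{equation}
and the cumulants of all orders are
\begin{equation}
M_T^{(j)}=\frac{(j-1)!\,\Gamma(j/2)}{\sqrt{\pi}\,\Gamma[(j+3)/2]}\left(\frac{\pi}{2g}\right)^{j-1}.
\label{cumulants}
\end{equation}
In particular, $\alpha=9\pi^2/32\simeq2.78$. A bimodal law rescaled to match the first two moments gives $\alpha=12/5$ instead, as does the ansatz of Ref.\ \cite{hsu17}. Such a law also diverges at its upper edge, where Eq.\ (\ref{density}) vanishes, and places this edge too low by a factor $\pi/2$.

Our second result concerns any $\tau$ and any profile whose Fourier transform $I_{\vec{p}}$ is absolutely integrable, such as a Gaussian. For all $j\geq2$,
\begin{equation}
\left[M_T^{(2)}\right]^{j-1}\leq\frac{M_T^{(j)}}{(j-1)!}\leq\left[\frac{C}{g}\sqrt{\frac{t_0}{\tau}}\,\right]^{j-1},
\label{bounds}
\end{equation}
with $C$ depending only on the shape of the beam. Moreover, $g^{j-1}(\tau/t_0)^{(j-1)/2}M_T^{(j)}$ has a finite, positive limit for $\tau\gg t_0$. The factorial cumulants of $n$ are $\overline{n}^jM_T^{(j)}$ by Eq.\ (\ref{mandel}). At a fixed count rate, once the shot noise is negligible, the $j$th cumulant of $n/\overline{n}$ therefore decays as $\overline{n}^{\,-(j-1)/2}$. The laws observed in Ref.\ \cite{balog06} are the cases $j=2$ and $3$.

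To derive these results, we start from the diagrammatic rule of Ref.\ \cite{nieuwenhuizen95}. In the $j$th cumulant of $T$, the incoming amplitudes can be paired in $(j-1)!$ connected ways, and each pair launches a diffuson with weight $I(\vec{r}_\perp)$. The incident field is the same at all times, so the motion of scatterers does not change this counting. Hence, up to an irrelevant normalization of $T$,
\begin{align}
\Phi(x)&=-\langle\Tr\ln(1-x\hat{\mathcal{T}})\rangle,\nonumber\\
\hat{\mathcal{T}}&=\int_0^\tau\frac{dt}{\tau}\,I^{1/2}\,\mathsf{t}^\dagger(t)\,\mathsf{t}(t)\,I^{1/2},
\label{logdet}
\end{align}
where $\mathsf{t}(t)$ is the transmission matrix at time $t$. Since $\hat{\mathcal{T}}\geq0$, the moments $\langle\Tr\,\hat{\mathcal{T}}^j\rangle$ are log-convex in $j$, which gives the first inequality in Eq.\ (\ref{bounds}).

The nonzero eigenvalues of $\hat{\mathcal{T}}$ are those of the kernel $\mathsf{t}(t)I\mathsf{t}^\dagger(t')$, acting on channels and on time with the measure $dt/\tau$. Equation (\ref{logdet}) is therefore the generating function of Refs.\ \cite{nazarov94,gaspard24} with time as an additional matrix index. It is governed by a radiance $\mathcal{G}(\vec{n},\vec{r})$, a $2\times2$ matrix of kernels in time, and by its average $Q$ over the direction $\vec{n}$. Each scattering event multiplies the $(t,t')$ element by the single-scattering correlation function $g_1(t-t')$, an operation that we denote by $\circ$. For isotropic scattering the transport equation becomes $\vec{n}\cdot\nabla\mathcal{G}=[\mathcal{G},g_1\circ Q]/2l^*$. In the diffusion limit $Q^2=1$ and $\mathcal{G}=Q-l^*Q\,\vec{n}\cdot\nabla Q$, and averaging over $\vec{n}$ yields
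\begin{equation}
\nabla\cdot(Q\nabla Q)=\tfrac12[Q,\gamma\circ Q].
\label{usadel}
\end{equation}
Here $\gamma=3(1-g_1)/l^{*2}=6|t-t'|/t_0w^2$ is the usual decay rate of diffusing-wave spectroscopy, which keeps this form for anisotropic scattering \cite{maret87}.

We use the Dyson--Maleev parametrization \cite{ivanov08}
\begin{equation}
Q=GZG^{-1},\quad
G=\begin{pmatrix}1&u\\ v&1+vu\end{pmatrix},
\label{param}
\end{equation}
with $Z=\mathrm{diag}(1,-1)$. The sources fix $u(t,t')=I(\vec{r}_\perp)$ and $v=0$ at $z=0$. At $z=L$, $u=0$ and $v$ is $x$ times the identity. Equation (\ref{usadel}) is the stationarity condition of $\mathcal{S}=-\frac18\int dV\,\Tr[(\nabla Q)^2+Q\,\gamma\circ Q]$, and $\Phi=-\sigma\mathcal{S}$ at the stationary point. Substituting Eq.\ (\ref{param}), we find
\begin{align}
\mathcal{S}=\int dV\big\{&\Tr\left[\nabla u\cdot\nabla v+v\,\gamma\circ u-u\nabla v\cdot u\nabla v\right]\nonumber\\
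&+\langle\beta\,u_{12}v_{23}u_{34}v_{41}\rangle_t\big\},
\label{action}
\end{align}
where the indices label times, $\langle\cdots\rangle_t$ is the average over all times in $[0,\tau]$, and $2\beta=\gamma_{12}+\gamma_{34}-\gamma_{13}-\gamma_{24}$. By stationarity, a change of the beam profile produces
\begin{equation}
\delta\Phi=\sigma\int d^2r_\perp\,\delta I\,\langle\partial_zv\rangle_t\big|_{z=0}.
\label{variation}
\end{equation}
To lowest order $v=\kappa z$ with $\kappa=x/L$, and Eq.\ (\ref{variation}) is Ohm's law. For $w\ll L$ we can take $L\to\infty$ at fixed $\kappa$.

Let us now solve the problem for a disk of radius $a=w/2$, with $I=1$ on the disk. For $\tau\ll t_0$ we set $\gamma=0$, and $u$ and $v$ reduce to ordinary functions obeying
\begin{align}
\nabla^2v&=-2u(\nabla v)^2,\nonumber\\
\nabla^2u&=4u\nabla u\cdot\nabla v-4u^3(\nabla v)^2.
\label{static}
\end{align}
We iterate these equations with the Dirichlet Green function of the half-space, starting from $v=\kappa z$ and the harmonic $u$. Let $r=|\vec{r}_\perp|$ and $R=\sqrt{r^2+z^2}$, and introduce polar coordinates around the rim by $z=\epsilon\sin\phi$, $r=a-\epsilon\cos\phi$. The right-hand side of the first equation is bounded and decays as $R^{-2}$. That of the second is $O(1/\epsilon)$ near the rim and decays as $R^{-5}$. Every step therefore reproduces the estimates
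\begin{equation}
u,\;R\nabla u=O(R^{-2}),\quad \nabla v=\kappa\hat{\vec{z}}+O(R^{-1})
\label{far}
\end{equation}
at infinity and, with $u$ bounded,
\begin{equation}
\nabla u=-\nabla\phi/\pi+o(1/\epsilon),\quad \nabla v=b\hat{\vec{z}}+o(1)
\label{near}
\end{equation}
at the rim, and the iteration converges for small $\kappa a$. Enlarging the disk in Eq.\ (\ref{variation}) gives
\begin{equation}
\partial\Phi/\partial a=2\pi\sigma ab ,
\label{hadamard}
\end{equation}
so that we only need the single number $b$.

With axial symmetry, Eqs.\ (\ref{static}) are a form of the Ernst equation of general relativity \cite{ernst68}, which has a Lax pair \cite{maison78}. Following the idea used by Neugebauer and Meinel for a rotating disk of dust \cite{neugebauer95}, we integrate the linear problem along the boundary of the quadrant $r,z>0$. We will not have to construct the fields: choosing the spectral parameter so that its branch point lies on the rim determines $b$ directly.

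Write $G^{-1}dG=H+P$, where
\begin{equation}
H=-u\,dv\,Z,\quad P=(du-u^2dv)E_++dv\,E_-,
\end{equation}
and $E_+$ and $E_-$ have a single unit entry above and below the diagonal, respectively. For a complex constant $K$ and a one-form $\omega=\omega_zdz+\omega_rdr$, define
\begin{equation}
\tilde\omega=\frac{(K-z)\,\omega+r(\omega_rdz-\omega_zdr)}{y},
\label{twist}
\end{equation}
with $y^2=(K-z)^2+r^2$. This is a rotation by a complex angle, so it preserves wedge products. Differentiation gives $y\,d\tilde\omega=(K-z)d\omega-r(\nabla\cdot\omega)\,dz\wedge dr$, with the three-dimensional divergence. Because $H+P$ is flat, the curvature of $\mathcal{A}=H+\tilde P$ equals $-(r/y)(\nabla\cdot P+[H_z,P_z]+[H_r,P_r])\,dz\wedge dr$, which vanishes by Eqs.\ (\ref{static}). Hence $d\Psi=-\mathcal{A}\Psi$ is solvable.

We take $K=\pm ia$ and normalize the two solutions $\Psi_\pm$ to unity at the origin. We choose $y=K-z$ on the axis, where then $\Psi_\pm=G^{-1}G_0$ with $G_0=1+E_+$. Since $\mathrm{Im}\,y^2=\mp2az$ keeps its sign, $y$ stays in one quadrant of the complex plane. At $z=0$ it therefore equals $\pm i\sqrt{a^2-r^2}$ on the disk and $-\sqrt{r^2-a^2}$ outside. On both of these segments $u$ and $v$ are constant, so the tangential component of $\mathcal{A}$ is $-(r/y)P_z$, an off-diagonal matrix. It follows that $\Psi_-=Z\Psi_+Z$ on the disk, whereas $J=\Psi_+^{-1}\Psi_-$ is constant outside it. We now calculate $\Tr(JZ)$ in two ways.

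First, let $V_\pm$ propagate $\Psi_\pm$ along a quarter circle of large radius $R$, from the axis to the plane $z=0$. Then $J=G_0^{-1}G_RV_+^{-1}V_-G_R^{-1}G_0$, where $G_R$ is taken on the axis at $z=R$. Rescale $E_\pm\to R^{\pm1}E_\pm$ by a diagonal conjugation. By Eq.\ (\ref{far}), $G_R$ and $V_\pm$ become bounded lower triangular matrices with unit diagonal, up to $O(R^{-1})$. The coefficients in Eq.\ (\ref{twist}) differ by $O(R^{-1})$ for the two values of $K$, and $\widetilde{dz}=-dy$. Thus, per unit angle along the arc,
\begin{equation}
\mathcal{A}_+-\mathcal{A}_-=-\kappa\,d(y_+-y_-)\,E_-/R+O(R^{-2}).
\end{equation}
The difference $y_+-y_-$ goes from $2ia$ to $0$, and $E_-$ is unchanged when multiplied by such triangular matrices. The identity $V_+^{-1}V_-=1+\int V_+^{-1}(\mathcal{A}_+-\mathcal{A}_-)V_-$ then shows that $G_RV_+^{-1}V_-G_R^{-1}=1+2i\kappa aE_-/R+O(R^{-2})$. Undoing the rescaling and letting $R\to\infty$, we obtain
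\begin{equation}
\Tr(JZ)=\Tr\left[(1+2i\kappa aE_-)(Z-2E_+)\right]=-4i\kappa a.
\label{trace1}
\end{equation}

Second, let $U_\pm$ propagate $\Psi_\pm$ around the rim along a small half circle, $0\leq\phi\leq\pi$. The relation on the disk shows that $JZ$ is conjugate to $U_+^{-1}U_-Z$. On this arc $y\simeq\pm i\sqrt{2a\epsilon}\,e^{\pm i\phi/2}$, and Eqs.\ (\ref{near}) and (\ref{twist}) give
\begin{equation}
\widetilde{du}\simeq-\sqrt{\frac{a}{2\epsilon}}\,e^{\mp i\phi/2}\frac{d\phi}{\pi},\quad
\widetilde{dv}\simeq b\sqrt{\frac{a\epsilon}{2}}\,e^{\pm i\phi/2}d\phi .
\end{equation}
The rescaling $E_\pm\to\epsilon^{\pm1/2}E_\pm$ leaves $Z$ unchanged. After it, $\mathcal{A}_\pm$ tends to $e^{\mp i\phi Z/4}\mathcal{B}e^{\pm i\phi Z/4}d\phi$ as $\epsilon\to0$, with $\mathcal{B}=\sqrt{a/2}\,(bE_--E_+/\pi)$. Therefore $U_\pm=e^{\mp i\pi Z/4}e^{\pi N_\pm}$, where $N_\pm=\pm iZ/4-\mathcal{B}$. Using $ZN_-Z=-N_+$, we find $U_+^{-1}U_-Z=ie^{-2\pi N_+}$. Since $N_+^2=-1/16-ab/2\pi$,
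\begin{equation}
\Tr(JZ)=2i\cos\sqrt{\pi^2/4+2\pi ab}.
\label{trace2}
\end{equation}

Equating (\ref{trace1}) and (\ref{trace2}), with $b=0$ at $\kappa=0$, gives
\begin{equation}
2\pi ab=\arccos^2(-2\kappa a)-\pi^2/4 .
\end{equation}
Integration of Eq.\ (\ref{hadamard}) from $a=0$ yields
\begin{equation}
\Phi(x)=\sigma aF_0(xw/L).
\label{solution}
\end{equation}
Both sides are analytic off the positive real axis, so this identity extends beyond small $x$. With $\overline{T}=\pi\sigma a^2/L$, Eq.\ (\ref{mandel}) now gives Eq.\ (\ref{main}). By Eq.\ (\ref{logdet}), $\mathrm{Im}\,\Phi(x+i0)/\pi$ counts the eigenvalues above $1/x$. The function $F_0$ is real for $X<1$, while for $X>1$
\begin{equation}
\mathrm{Im}\,F_0(X+i0)=2\pi\left[\mathrm{arccosh}\,X-\sqrt{1-X^{-2}}\right].
\end{equation}
Differentiating gives Eq.\ (\ref{density}), whose moments give Eq.\ (\ref{cumulants}). Because $\nu\geq0$, Eq.\ (\ref{main}) describes a convolution of negative binomial laws and is a true probability distribution at every $\overline{n}/g$. At small $\mathcal{T}$, Eq.\ (\ref{density}) reduces to Dorokhov's density for the conductance $4\sigma a$, which is the classical spreading conductance of a disk.

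We turn to moving scatterers and to the upper bound in Eq.\ (\ref{bounds}). We measure times in units of $\tau$ and lengths in units of $L_\tau=w\sqrt{t_0/6\tau}$, so that $\gamma=|t-t'|$. We write $v=\kappa z+h$ and Fourier transform in $\vec{r}_\perp$, with $\int_{\vec{p}}=\int d^2p/(2\pi)^2$ and $\Lambda=\sqrt{p^2+\gamma}$. The triangle inequality gives $|\beta|\leq\min(\gamma_{23},\gamma_{41})\leq\sqrt{\gamma_{23}\gamma_{41}}$. The last term of Eq.\ (\ref{action}) therefore involves only $h$, and every $v$ in a quartic term comes with a factor $\partial_z$, $p$ or $\sqrt{\gamma}$. For any $L$, the Dirichlet Green function of $-\partial_z^2+\Lambda^2$, when differentiated once or multiplied by $\Lambda$, is bounded by $e^{-\sqrt{\gamma}|z-z'|}$. Introduce the positive kernels $[u]=\int_{\vec{p}}|u_{\vec{p}}|$ and $[h]=\int_{\vec{p}}(|\partial_zh_{\vec{p}}|+\Lambda|h_{\vec{p}}|)$, and let $[v]=|\kappa|+[h]$ and $\|I\|=\int_{\vec{p}}|I_{\vec{p}}|$. After an integration by parts in the equation for $u$, the stationarity equations give
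\begin{align}
[h]&\leq C\!\int\! dz'\,e^{-\sqrt{\gamma}|z-z'|}\circ\big([v][u][v]\big),\label{majorant}\\
[u]&\leq\|I\|e^{-\sqrt{\gamma}z}+C\!\int\! dz'\,e^{-\sqrt{\gamma}|z-z'|}\circ\big([u][v][u]\big),\nonumber
\end{align}
where products are operator products in time and $C$ stands for numerical constants.

Suppose that $[u]\leq AW$ and $[h]\leq BW'$, where $W=(1+z\sqrt{\gamma})^{-4}$ and $W'=W/\sqrt{\gamma}$. In a product of two kernels, one of the two time differences is at least half of the total, so the corresponding $W$ is at most $4W(t-t')$. Integrating the remaining factors gives $WW\leq CW/(1+z)^2$ and $WW',W'W\leq CW$. The two products in Eq.\ (\ref{majorant}) are then bounded by $CA(|\kappa|+B)^2W$ and $CA^2(|\kappa|+B)W/(1+z')^2$, respectively. Since $W(z')\leq W(z)(1+\sqrt{\gamma}|z-z'|)^4$, the integrals over $z'$ reproduce the assumed bounds. The series in $\kappa$ is thus majorized term by term by the solution of
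\begin{equation}
A=C\|I\|+CA^2(|\kappa|+B),\quad B=CA(|\kappa|+B)^2,
\end{equation}
which is analytic for small $|\kappa|\|I\|$. We insert this in Eq.\ (\ref{variation}) with $\delta I\propto I$ and note that $1/\sqrt{\gamma}$ is integrable. Restoring units, we find $M_T^{(j)}\leq(j-1)!\,(CL_\tau\|I\|/\sigma I_0)^{j-1}$, where $I_0=\int I\,d^2r_\perp$. As $g\propto\sigma w$, this is Eq.\ (\ref{bounds}).

For $\tau\gg t_0$ the momenta $p\sim1/w$ become negligible compared with $1/L_\tau$. Our majorants do not depend on $p$, so by dominated convergence we may set $p=0$ in every propagator and vertex. Order by order,
\begin{equation}
\Phi\simeq\frac{\sigma}{L_\tau}\int d^2r_\perp\,F_\infty\!\left[\kappa L_\tau I(\vec{r}_\perp)\right],
\label{scaling}
\end{equation}
where $F_\infty$ is independent of the beam and analytic near the origin. This establishes the limits stated after Eq.\ (\ref{bounds}). They are positive by the lower bound, because the limit for $j=2$, calculated below, is positive.

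The first three cumulants can be written explicitly at any $\tau$. The lowest-order solution is $u^{(0)}_{\vec{p}}=I_{\vec{p}}e^{-\Lambda z}$, and the equation $(-\nabla^2+\gamma\,\circ)h=2\kappa^2u^{(0)}$ gives $h_{\vec{p}}=\kappa^2I_{\vec{p}}ze^{-\Lambda z}/\Lambda$. The term containing $\beta$ is of order $\kappa^4$, and the correction to $u$ drops out by stationarity. Up to third order,
\begin{equation}
\frac{\Phi}{\sigma}=\kappa I_0+\int dV\,\Tr\left[u^{(0)2}\left(\kappa^2+2\kappa\,\partial_zh\right)\right].
\end{equation}
Integrating over $z$ and symmetrizing, we obtain
\begin{align}
M_T^{(2)}&=\frac{1}{\sigma I_0^2}\int_{\vec{p}}|I_{\vec{p}}|^2\left\langle\frac{1}{\Lambda}\right\rangle_t,
\label{m2}\\
M_T^{(3)}&=\frac{4}{\sigma^2I_0^3}\int_{\vec{p}_1}\!\int_{\vec{p}_2}\!I_{\vec{p}_1}I_{\vec{p}_2}I_{\vec{p}_3}
\left\langle\sum_{i=1}^3\frac{1}{S\Lambda_i}-\frac{3}{S^2}\right\rangle_t.
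\label{m3}
\end{align}
Here $\vec{p}_1+\vec{p}_2+\vec{p}_3=0$, $\Lambda_i^2=p_i^2+\gamma(t_i-t_{i+1})$ with $t_4=t_1$, and $S=\Lambda_1+\Lambda_2+\Lambda_3$. Equation (\ref{m2}) provides two checks. For the disk at $\tau=0$ it gives $8/3\pi^2\sigma a$, in agreement with Eq.\ (\ref{cumulants}). For the Gaussian beam $I=\exp(-4r^2/w^2)$ it reproduces the correlation function $(2/3g)e^{3t/4t_0}\mathrm{erfc}\sqrt{3t/4t_0}$ of Ref.\ \cite{balog06}, with $g=2\sqrt{2\pi}\sigma w/3$.

Equations (\ref{m2}) and (\ref{m3}) determine $\alpha$. For the Gaussian beam at $\tau\ll t_0$, we replace the sum in Eq.\ (\ref{m3}) by $3/S\Lambda_3$ and use elliptic coordinates, $p_1+p_2=p_3\cosh\mu$ and $p_1-p_2=p_3\cos\theta$. The integrals over $\vec{p}_3$ and $\theta$ are elementary and leave, with $c=\cosh\mu$,
\begin{align}
\alpha&=\frac{24}{\pi}\int_0^\infty\frac{c\,d\mu}{(1+c)^2}\left[\frac{2(1+c^2)}{\sqrt{(2+c^2)(3+c^2)}}-1\right]\nonumber\\
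&\simeq2.93 .
\label{alpha0}
\end{align}
For $\tau\gg t_0$ we have $\langle1/\Lambda\rangle_t=8L_\tau/3$, and the $\Lambda_i$ form a right triangle. Writing the two gaps between the ordered times as $s\cos^2\theta$ and $s\sin^2\theta$ reduces the average in Eq.\ (\ref{m3}) to $3L_\tau^2\int_0^{\pi/2}(\Sigma-3+4/\Sigma)\,d\theta$, where $\Sigma=1+\cos\theta+\sin\theta$. Hence
\begin{equation}
\alpha=\frac{27}{16}\,(2-\pi+4\ln2)\,\frac{\int I\,\int I^3}{\left(\int I^2\right)^2},
\label{alphainf}
\end{equation}
which equals $3.67$ for a Gaussian beam. Thus $\alpha$ depends on the sampling time, and neither limit is the wide-beam value $16/5$ \cite{deBoer94}. Of the values $3.02$, $2.59$ and $2.00$ fitted in Ref.\ \cite{balog06}, the first lies between our two limits and the other two lie below them. We do not claim quantitative agreement with these data. The focused spot was only about five mean free paths wide, and any additional symmetric noise lowers the apparent $\alpha$.

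In conclusion, the photocount distribution of a focused beam can be calculated to all orders in $\overline{n}/g$. For a disk at short sampling times it is elementary, and it reflects an eigenvalue density that differs from the bimodal law and ends at $w/L$. This edge can be tested by wavefront shaping, and the distribution by photon counting with slowly moving scatterers. For smooth beams at arbitrary sampling times we have a convergent expansion and the scaling of all cumulants, but explicit formulas only up to third order. It remains to find the function $F_\infty$ in closed form, to treat $w\sim L$, and to describe the far tail of the distribution, where rare eigenvalues outside the band (\ref{density}) may matter.

\end{document}
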